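\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\Gek}{\Gamma_{\e,k}}
\newcommand{\rek}{r_{\e,k}}
\newcommand{\Yem}{Y_{\e,m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\title[Homogenisation through pore clogging]{Homogenisation of reactive flow with evolving microstructure through pore clogging}
\author{Claude}
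\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We homogenise Stokes flow and reactive transport in a porous medium whose spherical grains grow by precipitation. The growth is not restricted: grains may touch, overlap and seal the pores. We construct global weak solutions of the microscopic problem and show that, along subsequences and on arbitrary time intervals, they converge to a solution of a degenerate Darcy--advection--diffusion system coupled with an equation for the local radius. Concentrations and radii converge strongly, also in the clogged region, and this region is bounded by the graph of a continuous clogging time. In particular, the effective model has global weak solutions beyond clogging.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Precipitation of minerals and deposition of colloids narrow the pores of a porous medium until transport stops. This process, called clogging, limits the lifetime of filters and injection wells and turns loose sediments into impermeable rock (cf.~\cite{RS85}, \cite{MN20}). Its prediction is one of the main purposes of effective models with evolving microstructure. Such models were derived by formal asymptotic expansion in \cite{vN08}, \cite{SRF17} and \cite{MN20}.

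Rigorous derivations rely on a transformation to a fixed periodic domain (cf.~\cite{Pet07}). For spherical grains whose radii are coupled with the concentration, this was carried out by Wiedemann and Peter \cite{WP23} and by Gahn and Pop \cite{GP23}. Stokes flow was added in \cite{GPPW24}, dilute regimes were studied in \cite{EH26}, and small changes of shape under surface tension were treated, locally in time, in \cite{Ede26}. A transformation preserves the topology of the pore space, so it cannot describe clogging. In \cite{WP23}, \cite{GP23} and \cite{GPPW24}, the reaction rate is required to stop the growth before two grains meet.

Clogging is also an obstacle for the analysis of the effective equations. Strong solutions were constructed up to clogging in \cite{SRF17}. In \cite{NEM26}, clogging is simulated, while weak solvability is proven in the non-clogging regime. Equations which degenerate together with the porosity were studied in weighted spaces in \cite{Sch20} and \cite{RS22}. These works do not address the convergence of a pore-scale problem.

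Here we remove the restriction on the growth. We consider the model of \cite{WP23} for a supersaturated solution, couple it with Stokes flow and let the grains overlap. In every dimension $N\geq2$, on every bounded time interval and without a smallness condition, we derive the system
\begin{equation}\label{eq:intro}
\begin{gathered}
\partial_t\big(\theta(r)(u-c_s)\big)+\div\big(uv-a(r)\nabla u\big)=\theta(r)g(t,x,u),\\
v=K(r)(F-\nabla p),\qquad \div v=0,\qquad c_s\partial_tr=f(u,r)
\end{gathered}
\end{equation}
for the concentration $u$, the velocity $v$, the pressure $p$ and the radius $r$ (Theorem~\ref{thm:main}). The diffusivity $a$ and the permeability $K$ vanish from the radius $r_c=\sqrt{N-1}/2$ on, whereas the porosity $\theta$ stays positive. Thus, the system turns into a family of ordinary differential equations across an unknown front. To our knowledge, this is the first derivation of an effective model with solution-dependent microstructure which remains valid through clogging. We treat precipitation only, on a cubic lattice of grains. We do not prove uniqueness for \eqref{eq:intro}, so the convergence holds along subsequences.

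There are three difficulties. First, touching grains form cusps, for which the usual extension and restriction operators are not available. We replace them by inequalities which follow from a monotonicity property of the distance to the solid. Second, a single layer of sealed cells blocks the transport although it is invisible in an $L^p$-limit. Hence, the radii have to converge \emph{uniformly} up to the clogging threshold. We obtain this from regularity estimates which hold down to the size of one cell. They are proven by the compactness method of Avellaneda and Lin \cite{AL87}, which was applied to Stokes flow in a fixed periodic medium in \cite{She22}. Third, the diffusion gives no compactness at and behind the front. We control the oscillations there by comparing a microscopic with a macroscopic energy balance, in the spirit of \cite{Lio98}. The latter is not automatic, because smooth functions need not be dense in a Sobolev space with a degenerate weight (cf.~\cite{Zhi98}). It holds here because the open region shrinks strictly, so that a delay in time turns $u$ into an admissible test function.

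The sections are arranged as follows. Section~2 contains the microscopic model, the estimates in one cell and the effective coefficients. In Section~3, we construct microscopic solutions and estimate the pressure and the velocity. In Section~4, we pass to the limit where the pores are open. In Section~5, we continue the strong convergence through the front. The homogenised problem is stated in Section~6.

We write $(\cdot,\cdot)_O$ and $\|\cdot\|_O$ for the scalar product and the norm of $L^2(O)$. Functions defined on the pore space, and their gradients, are extended by zero. The constants $C,c>0$ may change from line to line. Except in the construction of microscopic solutions, they are independent of $\e$.

\section{The mathematical model}
Let $\Omega=\R^N/\Z^N$ with $N\geq2$, let $S=(0,T)$ with $T<\infty$, and let $\e\to0$ with $\e^{-1}\in\N$. We set $\Lambda=(\frac12+\Z)^N$, $I_\e=\Lambda/\e^{-1}\Z^N$ and $Y=(-\frac12,\frac12)^N$. The grain $k\in I_\e$ is the closed ball $B_{\e,k}(t)$ with centre $\e k$ and radius $\e\rek(t)$. Thus, the grains sit at the corners of the \emph{cells} $\Yem=\e(m+Y)$, $m\in\Z^N$. The pore space and the exposed surface of a grain are
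\[
\Oe(t)=\Omega\setminus\bigcup_{k}B_{\e,k}(t),\qquad
\Gek(t)=\partial B_{\e,k}(t)\setminus\bigcup_{j\neq k}B_{\e,j}(t).
\]
We denote the indicator function of $\Oe(t)$ by $\chi_\e(t)$, and we put $\Gamma_\e=\bigcup_k\Gek$ and $r_\e(t,x)=\rek(t)$ for $x\in\e(k+Y)$. With the outer normal $n$ of the pore space, the microscopic problem reads
\begin{align}
&\partial_tu_\e+\div(u_\e v_\e-\nabla u_\e)=g(t,x,u_\e)&&\text{in }\Oe(t),\label{eq:m1}\\
&-\e^2\Delta v_\e+\nabla p_\e=F,\qquad\div v_\e=0&&\text{in }\Oe(t),\label{eq:m2}\\
&-\nabla u_\e\cdot n+\e\,\partial_t\rek\,u_\e=\e f(u_\e,\rek),\qquad v_\e=0&&\text{on }\Gek(t),\label{eq:m3}\\
&c_s|\Gek(t)|\,\partial_t\rek=\int_{\Gek(t)}f(u_\e,\rek)\,d\sigma&&\text{for }k\in I_\e,\label{eq:m4}
\end{align}
with initial values $u_\e^{(0)}$ and $r_\e^{(0)}$. Here, $c_s$ is the concentration in the solid. For $F=0$ and separated grains, these are the equations of \cite{WP23}, with a bulk term which may depend on $u_\e$. The condition $v_\e=0$ describes precipitation without net change of volume. A fluid which follows the wall, as in \cite{GPPW24}, could not stay incompressible in a sealed, shrinking pore.

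We fix $0\leq u_*<u^*<c_s$, where $u_*$ is the saturation concentration, and make the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item The rate $f\colon[u_*,u^*]\times[0,\infty)\to\R$ is bounded and Lipschitz continuous, and $0=f(u_*,r)<f(u,r)\leq f(u^*,r)$ for $u>u_*$.
\item The force $F$ is continuous on $\overline S\times\Omega$. The function $g$ is continuous on $\overline S\times\Omega\times[u_*,u^*]$ and uniformly Lipschitz continuous in $u$, and $g(t,x,u_*)\geq0\geq g(t,x,u^*)$.
\item $r_\e^{(0)}\to r^{(0)}$ uniformly, where $r^{(0)}$ is continuous and $0<r^{(0)}<r_c$.
\item $u_*+\delta_0\leq u_\e^{(0)}\leq u^*$ for some $\delta_0>0$, and $\chi_\e(0)(u_\e^{(0)}-u^{(0)})\wto0$ in $L^2(\Omega)$ for some $u^{(0)}\in L^\infty(\Omega)$.
\end{enumerate}
The standard rates $f=u-u_*$ and $f=u^2-u_*^2$ satisfy (A1). We put $C_f=\sup f/c_s$. For small $\e$, all radii will stay between $r_{\min}=\frac12\min r^{(0)}$ and $r_{\max}=r_c+C_fT$.

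Let $Y_r^*=\{y\in\R^N/\Z^N\mid\dist(y,\Lambda)>r\}$ and $\theta(r)=|Y_r^*|$. Grains of equal radius $r$ touch at $r=\frac12$. They cover the faces of $Y$ at $r_c=\sqrt{N-1}/2$, and they fill $Y$ at $r_f=\sqrt N/2$. The porosity $\theta$ is Lipschitz continuous and strictly decreasing on $[0,r_f]$. We call a cell \emph{sealed} if the radii at all its corners exceed $r_c$. Then a neighbourhood of its boundary is solid.

\subsection{Weak formulation}
Let $\V_\e(t)$ be the space of divergence-free fields in $H^1(\Omega)^N$ which vanish a.e.\ outside $\Oe(t)$. For $\eta\in C^2([u_*,u^*])$, we define the flux and the source measure
\begin{align*}
J_\e^\eta&=\eta'(u_\e)\nabla u_\e-\eta(u_\e)v_\e,\\
\Sigma_\e^\eta(t)&=\chi_\e\, g\,\eta'(u_\e)\,dx+\e\sum_k\Big(\partial_t\rek\big(u_\e\eta'(u_\e)-\eta(u_\e)\big)-f(u_\e,\rek)\eta'(u_\e)\Big)d\sigma|_{\Gek(t)}.
\end{align*}
Near every point of $\Gek(t)$, the pore space is the exterior of one ball, so the traces are well defined.

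\begin{defi}[Weak solution]\label{def:weak}
We call $(u_\e,v_\e,r_\e)$ a weak solution of \eqref{eq:m1}--\eqref{eq:m4} if the following holds.
\begin{enumerate}[label=(\roman*)]
\item The radii are Lipschitz continuous, attain their initial values and satisfy $0\leq\partial_t\rek\leq C_f$ and \eqref{eq:m4} a.e.\ in $S$.
\item We have $v_\e\in L^2(S;H^1(\Omega)^N)$ and, for a.e.\ $t$, both $v_\e(t)\in\V_\e(t)$ and
\begin{equation}\label{eq:stokes}
\ell_\e(\psi)\coloneqq\e^2(\nabla v_\e(t),\nabla\psi)_\Omega-(F(t),\psi)_\Omega=0\quad\text{for all }\psi\in\V_\e(t).
\end{equation}
\item On the open set $\mathcal Q_\e=\{(t,x)\mid t\in S,\ x\in\Oe(t)\}$, we have $u_*\leq u_\e\leq u^*$ and $\nabla u_\e\in L^2(\mathcal Q_\e)$. For all convex $\eta\in C^2([u_*,u^*])$ and all $0\leq\varphi\in C^1(\overline S\times\Omega)$ with $\varphi(T)=0$,
\begin{multline}\label{eq:entropy}
\int_{\mathcal Q_\e}-\eta(u_\e)\partial_t\varphi+J_\e^\eta\cdot\nabla\varphi+\eta''(u_\e)|\nabla u_\e|^2\varphi\,dx\,dt\\
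\leq\int_{\Oe(0)}\eta(u_\e^{(0)})\varphi(0)\,dx+\int_S\int_\Omega\varphi\,d\Sigma_\e^\eta(t)\,dt.
\end{multline}
\end{enumerate}
\end{defi}
Smooth solutions satisfy \eqref{eq:entropy} with equality, by the transport theorem. For affine $\eta$, equality always holds, since $-\eta$ is convex as well. In particular, $\eta(u)=u$ gives the usual weak form. Equation \eqref{eq:m4} leaves the growth of a completely buried grain open, and our results hold for every choice.

\subsection{Estimates in the reference cell}
We first fix some constants. Let
\begin{equation}\label{eq:thetamin}
\theta_{\min}=\theta(r_c)\,\frac{c_s-u^*}{c_s-u_*}\,\exp\Big(-\frac{T\sup|g|}{c_s-u^*}\Big)
\end{equation}
and define $r_1\in(r_c,r_f)$ by $\theta(r_1)=\theta_{\min}$. We choose $r_2\in(r_1,r_f)$ and $\kappa>0$ with $\sqrt N(\frac12-2\kappa)>r_2$, and set
\[
L=r_{\max}+\sqrt N,\qquad\kappa_0=\kappa/(4L),\qquad Y_0=(-2\kappa,2\kappa)^N,\qquad\widehat Y=B_{3L}(0).
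\]
We call $Y_0$ the \emph{core} of $Y$, and the points $j\in\Lambda$ with $|j|\leq L$ its \emph{neighbours}.

In this subsection, we take $\e=1$ and arbitrary radii $r_j\in[r_{\min},r_{\max}]$, $j\in\Lambda$, with exposed surfaces $\Gamma_j$ and $\Gamma=\bigcup_j\Gamma_j$. Let
\[
d(y)=\min_{j\in\Lambda}\big(|y-j|-r_j\big),\qquad P=Y\cap\{d>0\}.
\]
In the pore space, $d$ is the distance to the solid. We have $d\leq r_f$, and for $y\in Y$ the minimum is attained only at neighbours. Summing the one-dimensional Hardy inequality along the rays from each neighbour, we obtain
\begin{equation}\label{eq:hardy}
\|\psi\|_P\leq C\|\psi/d\|_P\leq C\|\nabla\psi\|_{\widehat Y}
\end{equation}
for every $\psi\in H^1(\widehat Y)$ which vanishes on the solid.

\begin{defi}[Regular cell]
A cell is \emph{regular} if the radii of its neighbours are at most $r_2$ and differ from each other by at most $\kappa_0$. For $\rho<r_c$, it is \emph{$\rho$-open} if, in addition, these radii are at most $\rho$.
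\end{defi}
In a regular cell, $d\geq c$ on the core. The next lemma holds uniformly through all contacts of the grains.

\begin{lemma}[Inequalities in a regular cell]\label{lem:cell}
Let $Y$ be regular. For $w\in H^1(P)$, let $\bar w$ be the mean of $w$ over $Y_0$.
\begin{enumerate}[label=(\alph*)]
\item For $\zeta=1$ and for $\zeta=d$, we have $\|\zeta(w-\bar w)\|_P\leq C\|\zeta\nabla w\|_P$.
\item If $|w|\leq c_s$, then $\|w-\bar w\|_{\Gamma\cap Y}^2\leq C\|\nabla w\|_P$. Moreover, $|\Gamma_k\cap Y|\geq c$ for every corner $k$ of $Y$.
\item Let $h/d\in L^2(P)$ and $\int_Ph=0$. Then there is $\psi\in H_0^1(\widehat Y)^N$, vanishing on the solid, with $\div\psi=h\mathbf 1_P$ and $\|\nabla\psi\|_{\widehat Y}\leq C\|h/d\|_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in Y$, and let $j,j'$ be neighbours with $|y-j|^2\geq|y-j'|^2+2\kappa$. Then $|y-j|-|y-j'|\geq2\kappa_0$, so $j$ does not attain the minimum in $d(y)$. If $y_i\geq\kappa$, this excludes every $j$ with $j_i\neq\frac12$, as we see by changing $j_i$ to $\frac12$. The same argument applies if $y_i\leq-\kappa$. Consequently,
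\begin{equation}\label{eq:mono}
d\text{ is strictly decreasing in }|y_i|\text{ for }\kappa\leq|y_i|<\tfrac12,\qquad i=1,\dots,N.
\end{equation}
We may assume $\bar w=0$, after replacing $c_s$ by $2c_s$ in (b).

(a) Let $P_i=\{y\in P\mid|y_l|<2\kappa\text{ for }l\leq i\}$, so that $P_0=P$ and $P_N=Y_0$. Take $y\in P_{i-1}\setminus P_i$, and move it in the $i$-th coordinate towards zero until $\kappa<|y_i|<2\kappa$. By \eqref{eq:mono}, the segment stays in $P_{i-1}$, it ends at a point $y'\in P_i$, and $\zeta$ does not decrease along it. Hence, on almost every line,
\[
\zeta(y)|w(y)|\leq\zeta(y')|w(y')|+\int_{[y',y]}\zeta|\partial_iw|.
\]
We square, average over $y'$ and integrate over $y$. This gives
$\|\zeta w\|_{P_{i-1}}\leq C\|\zeta w\|_{P_i}+C\|\zeta\partial_iw\|_P$. Iteration and the Poincar\'e inequality on $Y_0$ prove (a).

(b) Every $y\in\Gamma_j\cap Y$ has a coordinate with $|y_i|\geq2\kappa$. By \eqref{eq:mono}, the open segment from $y$ to the level $|y_i|=\kappa$ lies in $P$. Thus, $|w(y)|^2$ is bounded by $C$ times the integral of $|w|^2+|\partial_iw|^2$ over this segment. The projection of the sphere along $e_i$ has Jacobian $|n_i|$, and the part of the sphere on which some component of $n$ is smaller than $\delta$ in modulus has area at most $C\delta$. With (a), we get
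\[
\|w\|_{\Gamma\cap Y}^2\leq C\delta+C\delta^{-1}\|\nabla w\|_P^2\qquad\text{for all }\delta>0,
\]
and we optimise in $\delta$. Next, on $(\kappa,\frac12)^N$ the minimum in $d$ is attained only at $k=(\frac12,\dots,\frac12)$. Therefore, $\partial B_{r_k}(k)\cap(\kappa,\frac12)^N\subset\Gamma_k$. This set has area at least $c$, because $r_{\min}\leq r_k\leq r_2$. The other corners are treated in the same way.

(c) We follow the argument of \cite{DMRT10}. By (a), $|(h,w)_P|\leq C\|h/d\|_P\|d\nabla w\|_P$ for smooth $w$. Duality gives a field $b$, vanishing outside $P$, with $\div b=h\mathbf 1_P$ in $\R^N$ and $\|b/d\|_P\leq C\|h/d\|_P$. Cover $\{d>0\}\subset\R^N$ by Whitney balls $B_l$ with bounded overlap, and let $\zeta_l$ be a subordinate partition of unity with $|\nabla\zeta_l|\leq C/d$. The function $h_l=\div(\zeta_lb)$ has mean zero on $B_l$, and $\sum_l\|h_l\|_{B_l}^2\leq C\|h/d\|_P^2$. Bogovskii's operator on a ball provides $\psi_l\in H_0^1(B_l)^N$ with $\div\psi_l=h_l$ and $\|\nabla\psi_l\|_{B_l}\leq C\|h_l\|_{B_l}$, with $C$ independent of the radius. We take $\psi=\sum_l\psi_l$.
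\end{proof}

The coordinate axes have distance $r_c$ from $\Lambda$. Hence, the cores of two adjacent $\rho$-open cells are joined by a cylinder of radius $c(\rho)>0$. The union of the two cores and this cylinder is a fixed Lipschitz domain whose closure lies in the pore space. We call it the \emph{channel} between the two cells.

\subsection{The effective coefficients}
Let $\mathcal S_r$ be the space of divergence-free $L^2$-fields on the unit torus which vanish a.e.\ outside $Y_r^*$, and let $\V_r=\mathcal S_r\cap H^1$. We denote by $q_r^i$ the orthogonal projection of $e_i$ onto $\mathcal S_r$. Further, let $W_r^i\in\V_r$ solve $(\nabla W_r^i,\nabla\psi)_Y=(e_i,\psi)_Y$ for all $\psi\in\V_r$. By cubic symmetry, there are scalars $a(r)$ and $K(r)$ with
\begin{equation}\label{eq:coeff}
(q_r^i,q_r^j)_Y=(q_r^i,e_j)_Y=a(r)\delta_{ij},\qquad(W_r^i,e_j)_Y=K(r)\delta_{ij}.
\end{equation}
The space $\mathcal S_r$ is the orthogonal complement of the smooth periodic gradients in $L^2(Y_r^*)^N$. Thus,
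\begin{equation}\label{eq:avar}
a(r)=\inf\big\{\|e_1+\nabla w\|_{Y_r^*}^2\bigm| w\in C^\infty(\R^N/\Z^N)\big\},
\end{equation}
which is the usual effective diffusivity. For $\Xi\in\mathcal S_r$, we have $(\Xi,e_i)_Y=(\Xi,q_r^i)_Y$, and Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\Big|\int_Y\Xi\,dy\Big|^2\leq a(r)\|\Xi\|_Y^2.
\end{equation}

\begin{lemma}\label{lem:coeff}
The functions $a$ and $K$ are non-increasing, positive on $(0,r_c)$ and zero on $[r_c,\infty)$. Moreover, $a$ and $r\mapsto q_r^i\in L^2(Y)^N$ are continuous.
\end{lemma}
\begin{proof}
The spaces are nested. This gives the monotonicity and $\|q_r^i-q_\rho^i\|_Y^2=|a(r)-a(\rho)|$. By \eqref{eq:avar}, $a$ is upper semicontinuous and therefore continuous from the left.

Let $\rho\downarrow r$ and take almost minimisers in \eqref{eq:avar} for $\rho$. After subtracting constants on the components of $Y_r^*$, a subsequence converges weakly in $H^1_\loc(Y_r^*)$ to some $w$ with $\|e_1+\nabla w\|_{Y_r^*}^2\leq a(r+)$. To conclude $a(r)\leq a(r+)$, we approximate $\nabla w$ in $L^2(Y_r^*)$ by smooth periodic gradients. By truncation, we may assume that $w$ is bounded. The points which lie on two of the spheres form a finite union of points and of spheres of codimension two. This set has zero $H^1$-capacity, so we may assume that $w$ vanishes near it. The remaining boundary is smooth, with $Y_r^*$ on one side. Hence, $w$ extends to a periodic $H^1$-function, which we mollify.

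For $r>r_c$, we can choose $w=-y_1$ on the pore, which is compactly contained in $Y$. Thus, $a=0$ on $[r_c,\infty)$ by continuity, and \eqref{eq:bessel} gives $W_r^i=0$ there. For $r<r_c$, the space $\V_r$ contains fields $\zeta(y_2,\dots,y_N)e_1$ with non-zero mean, so $a(r),K(r)>0$.
\end{proof}

\begin{rmk}\label{rmk:gaps}
Let $(V_s)$ be a decreasing family of closed subspaces of a separable Hilbert space. Then $\bigcup_{s'>s}V_{s'}$ is dense in $V_s$ for all but countably many $s$. Indeed, the orthogonal complements of these unions in $V_s$ are mutually orthogonal for different $s$.
\end{rmk}

\section{Existence and uniform a priori estimates}
\begin{thm}[Global microscopic solutions]\label{thm:existence}
For every sufficiently small $\e$, there is a weak solution on $S$. Every weak solution satisfies, for a.e.\ $t$ and all $m$,
\begin{equation}\label{eq:apriori}
\|\nabla u_\e\|_{\mathcal Q_\e}+\|v_\e(t)\|_\Omega+\e\|\nabla v_\e(t)\|_\Omega\leq C,\qquad|\Sigma_\e^\eta(t)|(\Yem)\leq C\|\eta\|_{C^1}\e^N.
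\end{equation}
\end{thm}
\begin{proof}
Only boundedly many spheres meet a cell, which gives the bound on $\Sigma_\e^\eta$. The bound on $\nabla u_\e$ then follows from \eqref{eq:entropy} with $\eta(u)=u^2/2$ and $\varphi=\varphi(t)$. The bound on $v_\e$ follows from $\ell_\e(v_\e)=0$ and \eqref{eq:hardy}. For the construction, we fix $\e$.

\smallskip\noindent\emph{$\bullet$ A regularised problem.}
Let $H$ be smooth with $H=0$ on $(-\infty,0]$, $H'>0$ on $(0,1)$ and $H=1$ on $[1,\infty)$. For $\nu\in(0,1)$ and radii $r_k$, put $\varrho_k=|x-\e k|-\e r_k$ and
\[
\chi^\nu=\nu+\prod_kH(\varrho_k/\nu),\qquad\sigma_k^\nu=\nu^{-1}H'(\varrho_k/\nu)\prod_{j\neq k}H(\varrho_j/\nu).
\]
Then $\partial_t\chi^\nu=-\e\sum_k\partial_tr_k\,\sigma_k^\nu$. On the whole torus, we consider
\begin{gather*}
\chi^\nu\partial_tu-\div(\chi^\nu\nabla u)+v\cdot\nabla u=\chi^\nu g(t,x,\hat u)+\e\sum_k\sigma_k^\nu\big(\hat u\,\partial_tr_k-f(\hat u,r_k)\big),\\
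-\e^2\Delta v+\nu^{-1}\sum_k\max\{-\varrho_k,0\}\,v+\nabla p=F,\qquad\div v=0,\\
c_s\Big(\nu+\int_\Omega\sigma_k^\nu\Big)\partial_tr_k=\int_\Omega\sigma_k^\nu f(\hat u,r_k),
\end{gather*}
where $\hat u$ is the projection of $u$ onto $[u_*,u^*]$. We use the given initial radii, and smooth initial concentrations with values in $[u_*,u^*]$ which converge a.e.\ in $\Oe(0)$ to $u_\e^{(0)}$.

We have $0\leq\partial_tr_k\leq C_f$. Since $r_k\geq r_{\min}$, the second equation is coercive in $H^1$, uniformly in $\nu$. By elliptic regularity, its solution is a Lipschitz function of the radii with values in $L^\infty$. After division by $\chi^\nu$, the system is a semilinear heat equation coupled with ordinary differential equations. The non-linearity is locally Lipschitz from $H^1\times\R^{|I_\e|}$ to $L^2\times\R^{|I_\e|}$ and grows at most linearly in $u$. Hence, there is a unique global strong solution $(u^\nu,v^\nu,r^\nu)$.

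The right-hand side of the first equation is non-negative where $u\leq u_*$. It is non-positive where $u\geq u^*$, because $u^*\partial_tr_k\leq c_s\partial_tr_k\leq f(u^*,r_k)$. Testing with $(u-u^*)_+$ and $(u_*-u)_+$ yields $u_*\leq u^\nu\leq u^*$. Testing with $\eta'(u^\nu)\varphi$ yields \eqref{eq:entropy} as an equality, with the weights $\chi^\nu$ and $\sigma_k^\nu\,dx$ in place of $\chi_\e$ and $d\sigma|_{\Gek}$, and with the convective term integrated over $\Omega$. Since $\int_\Omega\sigma_k^\nu\leq C$, we obtain $\int_S\int_\Omega\chi^\nu|\nabla u^\nu|^2\leq C$.

\smallskip\noindent\emph{$\bullet$ The limit $\nu\to0$.}
Along a subsequence, $r^\nu\to r_\e$ uniformly, $\partial_tr^\nu$ converges weakly-$*$, and $v^\nu\wto v_\e$ in $L^2(S;H^1)$. The penalisation forces $v^\nu\to0$ in $L^2$ on compact subsets of the interior of the solid. On compact subsets of $\mathcal Q_\e$, we have $\chi^\nu=1+\nu$ for small $\nu$, so the Aubin--Lions lemma gives $u^\nu\to u_\e$ in $L^2(\mathcal Q_\e)$. Moreover, $\chi^\nu\to\chi_\e$ a.e. Thus, all volume terms converge, except for the dissipation, which is lower semicontinuous.

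For the surface terms, we claim that
\begin{equation}\label{eq:surfconv}
\int_\Omega\sigma_k^\nu\,\Phi(t,x,u^\nu)\,dx\to\int_{\Gek(t)}\Phi(t,x,u_\e)\,d\sigma\quad\text{in }L^1(S)
\end{equation}
for continuous $\Phi$. With $x^\nu=\e k+(\e r_k^\nu(t)+\nu s)\xi$, the left-hand side equals
\[
\int_{|\xi|=1}\int_0^1H'(s)\Big[\Phi(t,\cdot,u^\nu)\prod_{j\neq k}H(\varrho_j/\nu)\Big](x^\nu)\,(\e r_k^\nu+\nu s)^{N-1}\,ds\,d\xi.
\]
For a.e.\ $(t,\xi)$, the limit of $x^\nu$ lies either in the interior of another grain or in $\Gek(t)$. In the first case, the product vanishes for small $\nu$. Consider a compact set of pairs $(t,\xi)$ of the second kind, and fix $s>0$ and a small $l>0$. For small $\nu$, the product equals one, and $\chi^\nu\geq H(s)$ on the outward ray of length $3l$ from $x^\nu$. Compare $u^\nu(t,x^\nu)$ with the mean of $u^\nu$ over the part of this ray whose distance from the limit sphere lies in $(l,2l)$. The difference is at most $C(l/H(s))^{1/2}$ in $L^2(dt\,d\xi)$. The means converge as $\nu\to0$, and their limits converge to the trace of $u_\e$ as $l\to0$. Dominated convergence proves \eqref{eq:surfconv}. This gives (i) and (iii) of Definition~\ref{def:weak}.

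\smallskip\noindent\emph{$\bullet$ The Stokes equations.}
We use \eqref{eq:entropy} with $\eta(u)=-\log(u-u_*+\delta)$ and $\varphi=T-t$. Since $f\leq C(u-u_*)$ and $g\geq-C(u-u_*)$, the right-hand side is bounded from above uniformly in $\delta\in(0,1)$. Hence, $\log(u_\e-u_*)\in W^{1,1}(\Oe(t))$ for a.e.\ $t$. Its trace is finite a.e., so $\partial_t\rek>0$ at almost every time at which $\Gek(t)\neq\emptyset$.

Let $x\in\partial\Oe(t)$. A set of codimension two cannot separate the pore from the solid near $x$, so $x\in\overline{\Gek(t)}$ for some $k$. This grain stays exposed for a while, and $x$ lies in its interior at all later times. Therefore, $\overline{\Oe(t')}\subset\Oe(t)$ for $t<t'$. For $\psi\in\V_\e(t')$, it follows that the penalisation term vanishes on compact subsets of $[0,t')$ once $\nu$ is small. Thus, for a.e.\ $t$, \eqref{eq:stokes} holds on $\bigcup_{t'>t}\V_\e(t')$. Remark~\ref{rmk:gaps} completes the proof.
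\end{proof}

From now on, $(u_\e,v_\e,r_\e)$ is any sequence of weak solutions. The next two lemmas concern a fixed time at which \eqref{eq:stokes} holds. We write $d_\e$ for $\e^{-1}$ times the distance to the solid and put $H_\e=\e|\nabla v_\e|+|F|$. By de Rham's theorem, there is $p_\e\in L^2_\loc(\Oe)$ with $\ell_\e(\psi)=(p_\e,\div\psi)_{\Oe}$ for all $\psi\in H^1$ with compact support in $\Oe$. On each regular cell, let $\Pi_\e$ be the mean of $p_\e$ over the core.

\begin{lemma}[Pressure estimates]\label{lem:pressure}
Let $O$ be a connected open set such that all cells meeting $O$ are $\rho$-open. For adjacent cells $\Yem$, $Y_{\e,m'}$ among them,
\begin{equation}\label{eq:pdiff}
\big|\Pi_\e|_{\Yem}-\Pi_\e|_{Y_{\e,m'}}\big|^2\leq C_\rho\,\e^{2-N}\|H_\e\|^2_{\e(m+\widehat Y)}.
\end{equation}
If $\psi\in H^1$ has compact support in $O$ and vanishes on the solid, then
\begin{equation}\label{eq:ptest}
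|\ell_\e(\psi)-(\Pi_\e,\div\psi)_O|\leq C\e\|H_\e\|_{O'}\|\div\psi/d_\e\|_{\Oe},
\end{equation}
where $O'$ is the $4L\e$-neighbourhood of the support of $\psi$.
\end{lemma}
\begin{proof}
Let $\beta_m$ be the indicator function of the core of $\Yem$, divided by its volume. There is an $H_0^1$-field on the channel with divergence $\beta_m-\beta_{m'}$. It is $\e^{1-N}$ times a fixed field, rescaled in space. Inserting it into $\ell_\e$ gives \eqref{eq:pdiff}.

Put $c_m=\int_{\Yem}\div\psi$. By Lemma~\ref{lem:cell}(c), there are fields $\psi_m$, supported in $\e(m+\widehat Y)$ and vanishing on the solid, with
\[
\div\psi_m=\mathbf 1_{\Yem}\div\psi-c_m\beta_m,\qquad\e^{-1}\|\psi_m\|_\Omega+\|\nabla\psi_m\|_\Omega\leq C\|\div\psi/d_\e\|_{\Yem\cap\Oe}.
\]
Hence, $\sum_m|\ell_\e(\psi_m)|$ is bounded by the right-hand side of \eqref{eq:ptest}. The field $\psi'=\psi-\sum_m\psi_m$ has divergence $\sum_mc_m\beta_m$, where $\sum_mc_m=0$. The cells meeting $O$ are connected by channels, so a linear combination $\psi''$ of channel fields has the same divergence. Then $\psi'-\psi''\in\V_\e$, and $\ell_\e(\psi')=\ell_\e(\psi'')=(\Pi_\e,\div\psi)_O$.
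\end{proof}

We use repeatedly the following consequence of the Kolmogorov criterion. Let a sequence of cell-wise constant functions on a connected open set have difference quotients between adjacent cells which are bounded in $L^2_\loc$. After subtracting constants, it is precompact in $L^2_\loc$, and the difference quotients converge weakly to the gradient of the limit.

\begin{lemma}[Local velocity estimate]\label{lem:morrey}
For every $\rho<r_c$, there is $\gamma\in(0,\frac14]$ with the following property. Given $R_0>0$, there is $R_1>0$ such that
\begin{equation}\label{eq:morrey}
R^{2-N}\|v_\e\|^2_{B_R(x_0)}\leq R^{4\gamma}\qquad\text{for }\e\leq R\leq R_1
\end{equation}
whenever $x_0\in\e\Z^N$ and all cells meeting $B_{R_0}(x_0)$ are $\rho$-open.
\end{lemma}
\begin{proof}
Let $\mathcal E(R)=R^{2-N}\e^2\|\nabla v_\e\|^2_{B_R(x_0)}+R$. We claim that there are $\alpha,\delta\in(0,\frac14)$, depending on $\rho$, such that $\mathcal E(\alpha R)\leq\frac12\mathcal E(R)$ for $\e/\delta\leq R\leq\min\{\delta,R_0\}$. By iteration and \eqref{eq:apriori}, the claim gives $\mathcal E(R)\leq C(R_0)R^{5\gamma}$ for $\e\leq R\leq R_0$ and some $\gamma>0$. Then \eqref{eq:morrey} follows from \eqref{eq:hardy}.

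Suppose that, for a value of $\alpha$ to be chosen below, the claim fails along a sequence with $R\to0$ and $\tilde\e=\e/R\to0$. The field $\tilde v(x)=R\,\mathcal E(R)^{-1/2}v_\e(x_0+Rx)$ solves the Stokes problem with cell size $\tilde\e$ and a force of size $O(R^{1/2})$. It satisfies $\tilde\e\|\nabla\tilde v\|_{B_1}\leq1$. We apply \eqref{eq:hardy} and Lemma~\ref{lem:pressure} to this problem and normalise its core pressure $\tilde\Pi$ by constants. Along a subsequence and locally in $B_1$, we have $\tilde\e^2|\nabla\tilde v|^2\wto\mu$ as measures, $\tilde v\wto v$ in $L^2$ and $\tilde\Pi\to p$ in $L^2$. Moreover,
\[
\div v=0,\qquad|v|^2+|\nabla p|^2\leq C\mu.
\]
Take $\psi=\varphi\tilde v$ with $\varphi\in C_c^\infty(B_1)$ in \eqref{eq:ptest}. Since $\div\psi=\nabla\varphi\cdot\tilde v$, the right-hand side is $O(\tilde\e)$ by \eqref{eq:hardy}. In the limit, $\int\varphi\,d\mu=\int p\,v\cdot\nabla\varphi$. This means $\mu=-v\cdot\nabla p$, and hence $|v|^2+|\nabla p|^2\leq-Cv\cdot\nabla p$.

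It follows that $v=-A\nabla p$ for the bounded and uniformly elliptic matrix field
\[
A=\frac{v\otimes v}{-v\cdot\nabla p}+\mathrm{Id}-\frac{\nabla p\otimes\nabla p}{|\nabla p|^2},
\]
where we put $A=\mathrm{Id}$ if $\nabla p=0$. Thus, $\div(A\nabla p)=0$. De Giorgi's H\"older estimate (cf.~\cite[Theorem~8.22]{GT01}) and Caccioppoli's inequality give $\mu(\overline{B_\alpha})\leq C\|\nabla p\|_{B_\alpha}^2\leq C\alpha^{N-2+\gamma_0}$, with $C$ and $\gamma_0>0$ independent of $\alpha$. Therefore, $\limsup\mathcal E(\alpha R)/\mathcal E(R)\leq C\alpha^{\gamma_0}+\alpha$. For small $\alpha$, this is a contradiction.
\end{proof}

Finally, we measure the deviation of $u_\e$ from a constant in each cell. On a regular cell $\Yem$, let $U_\e$ be the mean of $u_\e$ over the core, and let
\[
\omega_\e=\e^{-N}\int_{\Yem}\chi_\e|u_\e-U_\e|\,dx+\e^{1-N}\int_{\Gamma_\e\cap\Yem}|u_\e-U_\e|\,d\sigma.
\]
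On all other cells, we put $U_\e=u^*$ and $\omega_\e=1$. Since $\omega_\e$ is bounded, Lemma~\ref{lem:cell} yields
\begin{equation}\label{eq:omega}
\omega_\e\leq C\big(\e^{2-N}\|\nabla u_\e\|_{\Yem}^2\big)^{1/4}\quad\text{on regular cells}.
\end{equation}
By \eqref{eq:m4} and the lower bound on the exposed area, we have for a.e.\ $t$
\begin{equation}\label{eq:rate}
|c_s\partial_t\rek-f(\lambda,\rek)|\leq C\sum_{l\in\Z^N,\ |l|\leq4L}\big(|U_\e-\lambda|+\omega_\e\big)(t,x+\e l)
\end{equation}
for all $\lambda\in[u_*,u^*]$ and $|x-\e k|\leq2L\e$. If one of the cells involved is not regular, this estimate is trivial.

\section{Derivation of the limit problem in the open region}
We pass to a subsequence such that
\[
\chi_\e\wto\bar\theta,\qquad\chi_\e u_\e\wto\bar\theta u,\qquad r_\e\wto r,\qquad\partial_tr_\e\wto\partial_tr,\qquad v_\e\wto v
\]
in $L^2(S\times\Omega)$. The second limit defines $u$ with values in $[u_*,u^*]$, where we put $u=u^*$ on $\{\bar\theta=0\}$. Clearly, $\div v=0$. Further subsequences are taken without relabelling.

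We use two-scale convergence with time as a parameter (cf.~\cite{Ngu89}, \cite{All92}). Every bounded sequence $w_\e$ in $L^2$ has a subsequence and a limit $w_0\in L^2$ with
\[
\iint w_\e\,\varphi(t,x)\,\psi(x/\e)\,dx\,dt\to\iiint w_0(t,x,y)\,\varphi(t,x)\,\psi(y)\,dy\,dx\,dt
\]
for all test functions $\varphi$ and periodic $\psi\in L^2(Y)$. If $\e\nabla w_\e$ is bounded as well, its two-scale limit is $\nabla_yw_0$. Every weak limit of $|w_\e|^2$ is at least $\|w_0(t,x,\cdot)\|_Y^2$.

\begin{lemma}[Effective flux]\label{lem:flux}
Assume that, on an open subset of space-time, the radii converge locally uniformly to a continuous function $\tilde r<r_c$. Let $w_\e$ and $\nabla w_\e$ be bounded in $L^2$ on the pore space, and let the core means of $w_\e$ converge weakly to $w$. If the two-scale limit $\Xi$ of $\nabla w_\e$ satisfies $\div_y\Xi=0$, then $\nabla w\in L^2_\loc$ and
\[
\int_Y\Xi\,dy=a(\tilde r)\nabla w,\qquad\|\Xi\|_Y^2\geq a(\tilde r)|\nabla w|^2.
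\]
\end{lemma}
\begin{proof}
We have $\Xi(t,x,\cdot)\in\mathcal S_{\tilde r(t,x)}$ a.e. Let $\rho<r_c$ be rational and let $\varphi$ have compact support in $\{\tilde r<\rho\}$. For small $\e$, the field $\varphi\,q_\rho^i(x/\e)$ has compact support in the pore space. Hence,
\[
\iint\varphi\,\nabla w_\e\cdot q_\rho^i(x/\e)=-\iint w_\e\,q_\rho^i(x/\e)\cdot\nabla\varphi.
\]
By Lemma~\ref{lem:cell}(a), we may replace $w_\e$ on the right by its core means. In the limit, $(\Xi,q_\rho^i)_Y=a(\rho)\partial_iw$ on $\{\tilde r<\rho\}$. We let $\rho\downarrow\tilde r(t,x)$ and use Lemma~\ref{lem:coeff} and \eqref{eq:bessel}.
\end{proof}

The next result controls the concentration in \emph{every} cell, on average in time. This is what the equation for a single radius requires.

\begin{prop}[Convergence in every cell]\label{prop:local}
For every $\rho\in[r_{\min},r_c)$, there is $\delta>0$ with the following property. Let $\mathcal U\subset S\times\Omega$ be open and $|r_\e-\rho|\leq\delta$ on $\mathcal U$ for all small $\e$. Then $u$ is continuous in $\mathcal U$ and, for every cylinder $I\times O\Subset\mathcal U$,
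\begin{equation}\label{eq:everycell}
\sup_{x\in O}\int_I\big(|U_\e-u|+\omega_\e\big)(t,x)\,dt\to0.
\end{equation}
\end{prop}
\begin{proof}
For small $\delta$, the cells in question are $\frac12(\rho+r_c)$-open. Let $\gamma$ be the corresponding exponent from Lemma~\ref{lem:morrey}. For $x_0\in\e\Z^N$ and $Q_R=(t_0-R^2,t_0+R^2)\times B_R(x_0)$, let $\lambda_R$ be the mean of $u_\e$ over $Q_R\cap\mathcal Q_\e$, and set
\[
E(R)=\Big(R^{-N-2}\int_{Q_R}\chi_\e|u_\e-\lambda_R|^2\Big)^{1/2}+R^\gamma.
\]
Assume that \eqref{eq:morrey} holds at the radius $R$ for almost all times in $Q_R$. We use \eqref{eq:entropy} with $\eta(u)=(u-\lambda_R)^2/2$ and the square of a cut-off function. The source contributes at most $CR^{N+2}$ by \eqref{eq:apriori}. Since $u_\e$ is bounded, the convective term contributes at most $CR^{-1}\int_{Q_R}|u_\e-\lambda_R||v_\e|$. Young's inequality gives
\begin{equation}\label{eq:cacc}
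R^{-N}\|\nabla u_\e\|^2_{Q_{R/2}}\leq CE(R)^2.
\end{equation}

\smallskip\noindent\emph{$\bullet$ Decay of $E$.}
We claim that there are $\alpha,\delta\in(0,\frac14)$, depending on $\rho$ but not on $\mathcal U$, such that
\begin{equation}\label{eq:decay}
E(\alpha R)\leq\tfrac12E(R)
\end{equation}
whenever $\e/\delta\leq R\leq\delta$, $|r_\e-\rho|\leq\delta$ on $Q_{2R}$, and \eqref{eq:morrey} holds as above. Otherwise, \eqref{eq:decay} fails along a sequence with $\delta\to0$. We rescale $Q_R$ to $Q_1$, so that the cell size is $\tilde\e=\e/R\to0$, and put $\tilde w=(u_\e-\lambda_R)/E(R)$. By \eqref{eq:cacc}, $\tilde w$ and $\nabla\tilde w$ are bounded in $L^2$ on the pore space in $Q_{1/2}$. The choice $\eta(u)=u-\lambda_R$ gives
\begin{equation}\label{eq:rescaled}
\partial_t(\tilde\chi\tilde w)-\div(\tilde\chi\nabla\tilde w-\tilde b)=\tilde\Sigma.
\end{equation}
Here, $\|\tilde b\|_{Q_1}\leq CR^\gamma$ by \eqref{eq:morrey}, and $\tilde\Sigma$ has mass at most $CR^{2-\gamma}$ at almost every time.

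Let $\tilde W$ be the core means of $\tilde w$, and let $\zeta_h$ be a spatial mollifier. We work locally in $Q_{1/2}$. The Poincar\'e inequality in the channels bounds the difference quotients of $\tilde W$, so $\|\tilde W-\tilde W*\zeta_h\|_{L^2}\leq C(h+\tilde\e)$. For fixed $h$, the sequence $(\tilde\chi\tilde w)*\zeta_h$ is precompact in $L^2$ by \eqref{eq:rescaled}. Its difference to $\theta(\rho)\tilde W*\zeta_h$ tends to zero by Lemma~\ref{lem:cell}(a), since the porosities of the cells converge uniformly to $\theta(\rho)$. Thus, a subsequence satisfies $\tilde W\to w$ and $\tilde\chi(\tilde w-w)\to0$ in $L^2_\loc(Q_{1/2})$, with $\|w\|_{Q_{1/2}}\leq C$.

Testing \eqref{eq:rescaled} with $\tilde\e\varphi(t,x)\psi(x/\tilde\e)$ shows that the two-scale limit of $\nabla\tilde w$ is divergence-free in $y$. By Lemma~\ref{lem:flux}, $\theta(\rho)\partial_tw=a(\rho)\Delta w$. The interior estimates for the heat equation give $\limsup E(\alpha R)/E(R)\leq C\alpha+\alpha^\gamma$. This is a contradiction if $\alpha$ was chosen small.

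\smallskip\noindent\emph{$\bullet$ Conclusion.}
Let $(t_0,x_0)$ vary in a compact subset of $\mathcal U$. Lemma~\ref{lem:morrey} allows us to iterate \eqref{eq:decay} from a fixed radius $R_1$ downwards. We get $E(R)\leq CR^\beta$ for $\e/\delta\leq R\leq R_1$ and some $\beta>0$. The pore space occupies a fixed fraction of each of these cylinders, so telescoping gives $|\lambda_R-\lambda_{\e/\delta}|\leq CR^\beta$.

Let $u_\e^\sharp(t,x)$ be the mean $\lambda_{\e/\delta}$ for $t_0=t$ and for the centre $x_0$ of the cell containing $x$. Comparing the means over overlapping cylinders, we obtain
\[
|u_\e^\sharp(t,x)-u_\e^\sharp(t',x')|\leq C\big(|t-t'|^{1/2}+|x-x'|+\e\big)^\beta.
\]
The bound on $E(\e/\delta)$, together with \eqref{eq:cacc} and \eqref{eq:omega}, shows that in every cell the mean of $|U_\e-u_\e^\sharp|+\omega_\e$ over any time interval of length $\e^2$ is at most $C\e^{\beta/2}$. By the Arzel\`a--Ascoli theorem, every subsequence of $u_\e^\sharp$ has a locally uniformly convergent subsequence with a continuous limit $u^\sharp$. Since $\chi_\e(u_\e-u_\e^\sharp)\to0$ in $L^1_\loc(\mathcal U)$, we have $\bar\theta u^\sharp=\bar\theta u$. As $\bar\theta\geq|Y_0|$ in $\mathcal U$, it follows that $u^\sharp=u$. This proves \eqref{eq:everycell}.
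\end{proof}

Proposition~\ref{prop:local} assumes that the radii oscillate little. In turn, it shows that they develop no oscillations. Since the radii move with bounded speed, we can continue this argument up to the threshold $r_c$.

\begin{prop}[Uniform convergence of the radii]\label{prop:uniform}
The functions $\min\{r_\e,r_c\}$ converge uniformly on $\overline S\times\Omega$ to a continuous function $\hat r$. Let
\[
\tau(x)=\sup\{t\in\overline S\mid\hat r(t,x)<r_c\},\qquad G=\{(t,x)\in S\times\Omega\mid t<\tau(x)\}.
\]
Then $G$ is open and $\inf\tau>0$. In $G$, the function $u$ is continuous, $r=\hat r$ and $c_s\partial_tr=f(u,r)$. Moreover, $|U_\e-u|+\omega_\e\to0$ in $L^1(G)$. If $\tau(x)<T$, then $r_\e(\tau(x),x)\to r_c$.
\end{prop}
\begin{proof}
We use the half-relaxed limits of \cite{BP87},
\[
r^+(t,x)=\limsup_{\e\to0,\ x'\to x}r_\e(t,x'),\qquad r^-(t,x)=\liminf_{\e\to0,\ x'\to x}r_\e(t,x').
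\]
They are non-decreasing and $C_f$-Lipschitz in $t$. They are upper and lower semicontinuous, respectively, and they agree at $t=0$ by (A3).

Fix $x_0$, and let $[0,t_0]$ be the largest interval on which $r^+(\cdot,x_0)=r^-(\cdot,x_0)$. Suppose that $t_0<T$ and $\rho=r^\pm(t_0,x_0)<r_c$. Then Proposition~\ref{prop:local} applies in $(t_0,t_0+h)\times B_h(x_0)$ for some $h>0$. Take any grains $k=k_\e$ with $\e k_\e\to x_0$. By \eqref{eq:rate} with $\lambda=u(t,x_0)$, by \eqref{eq:everycell} and by the boundedness of the rates,
\[
c_s\partial_t\rek-f(u(\cdot,x_0),\rek)\to0\quad\text{in }L^1(t_0,t_0+h).
\]
Also, $\rek(t_0)\to\rho$. Gronwall's lemma shows that $\rek$ converges to the solution of $c_s\dot z=f(u(t,x_0),z)$ with $z(t_0)=\rho$. This limit does not depend on the choice of the grains. Hence, $r^+=r^-$ at $x_0$ up to the time $t_0+h$, which is a contradiction.

Thus, $t_0=T$ or $r^-(t,x_0)\geq r_c$ for all $t\geq t_0$. In both cases, $\min\{r^+,r_c\}=\min\{r^-,r_c\}$ at $x_0$ for all times. This function $\hat r$ is therefore continuous, and the convergence is uniform by compactness. The same dichotomy gives $t_0\geq\tau(x_0)$, which proves the last statement. The remaining ones follow from Proposition~\ref{prop:local}, applied near each point of $G=\{\hat r<r_c\}$, and from \eqref{eq:rate}.
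\end{proof}

\begin{lemma}[Limits of the fluxes]\label{lem:fluxlimit}
We have $\nabla u\in L^2_\loc(G)$, $v=0$ outside $G$, and
\begin{equation}\label{eq:weighted}
\int_Ga(r)|\nabla u|^2+a(r)^{-1}|v|^2\,dx\,dt<\infty.
\end{equation}
Let $j=a(r)\nabla u$ in $G$, and extend $j$ and $\nabla u$ by zero. For convex $\eta$,
\[
J_\e^\eta\wto\eta'(u)j-\eta(u)v\quad\text{in }L^2(S\times\Omega).
\]
Every weak limit $\mu$ of the measures $|\nabla u_\e|^2\,dx\,dt$ satisfies $\mu\geq j\cdot\nabla u$.
\end{lemma}
\begin{proof}
Let $J_0^\eta$, $v_0$ and $\Xi$ be the two-scale limits of $J_\e^\eta$, $v_\e$ and $\nabla u_\e$. They vanish outside $Y^*_{\hat r(t,x)}$ by Proposition~\ref{prop:uniform}. We test \eqref{eq:entropy} with $\e\varphi(t,x)\psi(x/\e)$, where $\varphi,\psi\geq0$, and obtain $(J_0^\eta,\nabla\psi)_Y\leq0$. We may add constants to $\psi$, so this holds for every smooth periodic $\psi$. Hence, $J_0^\eta\in\mathcal S_{\hat r}$, and in particular $v_0\in\mathcal S_{\hat r}$.

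By \eqref{eq:bessel} and $a(r_c)=0$, the means of $J_0^\eta$ and $v_0$ vanish outside $G$. Moreover, $|v|^2\leq a(\hat r)\|v_0\|_Y^2$. In $G$, we have $\chi_\e(u_\e-u)\to0$ in $L^2$, so $J_0^\eta=\eta'(u)\Xi-\eta(u)v_0$. The choice $\eta(u)=u$ shows that $\div_y\Xi=0$, and Lemma~\ref{lem:flux} gives the remaining statements.
\end{proof}

\section{Passage through clogging}
Behind the front, there is no regularity estimate, and cells need not be regular. We call $T'\in[0,T]$ \emph{admissible} if the set of points of $(0,T')\times\Omega$ which lie in irregular cells has measure tending to zero. By \eqref{eq:apriori} and \eqref{eq:omega}, we then have
\begin{equation}\label{eq:adm}
\omega_\e\to0\text{ in }L^1((0,T')\times\Omega),\qquad\bar\theta\geq|Y_0|\text{ on }(0,T')\times\Omega.
\end{equation}
In the next three lemmas, $T'>0$ is admissible and all statements refer to $(0,T')\times\Omega$. Afterwards, we show that $T$ itself is admissible.

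\begin{lemma}[Strict growth]\label{lem:growth}
There is $c_0>0$ such that $(c_0-\partial_tr_\e)_+\to0$ in $L^1$. With $G(t)=\{\tau>t\}$, we have
\begin{equation}\label{eq:nested}
\hat r(s,x)\leq r_c-c_0(t-s)\qquad\text{for }0\leq s<t<T',\ x\in\overline{G(t)}.
\end{equation}
The function $\min\{\tau,T'\}$ is continuous. If $\tau<s<T'$ on a closed cube $O$, then all but $o(\e^{-N})$ of the cells meeting $O$ are sealed at time $s$.
\end{lemma}
\begin{proof}
Take $\eta(u)=(u-u_*+\delta_1)^{-n}$ with $\delta_1>0$ and $n\in\N$. Then $u\eta'-\eta\leq0$, $-f\eta'\leq Cn\eta$ and $g\eta'\leq Cn\eta$. By Jensen's inequality on the cores,
\[
\e\int_{\Gamma_\e(t)}\eta(u_\e)\,d\sigma+\int_\Omega\eta(U_\e)\,dx\leq C\int_{\Oe(t)}\eta(u_\e)\,dx+C_\eta\int_\Omega\omega_\e\,dx.
\]
The constants $C$ do not depend on $n$ or $\delta_1$. Thus, \eqref{eq:entropy}, \eqref{eq:adm} and Gronwall's lemma give $\int_{\Oe(t)}\eta(u_\e)\leq\delta_0^{-n}e^{CnT}+o(1)$ for a.e.\ $t<T'$. Consequently,
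\[
\limsup_{\e\to0}|\{U_\e<u_*+\delta_1\}|\leq C\big(2\delta_1e^{CT}/\delta_0\big)^n.
\]
We fix $\delta_1=\delta_0e^{-CT}/4$ and let $n\to\infty$. This shows that the left-hand side is zero. Let $c_sc_0>0$ be the minimum of $f$ on $[u_*+\delta_1,u^*]\times[0,r_{\max}]$. As in \eqref{eq:rate}, $(c_0-\partial_tr_\e)_+$ is bounded by a finite sum of translates of $C(\mathbf 1_{\{U_\e<u_*+\delta_1\}}+\omega_\e)$. This proves the first claim.

In particular, $\partial_t\hat r\geq c_0$ in $G$. This gives \eqref{eq:nested} for $x\in G(t)$, and then for $x\in\overline{G(t)}$ by the continuity of $\hat r$. Hence, $\min\{\tau,T'\}$ is upper semicontinuous. It is lower semicontinuous because $G$ is open. Finally, for $x\in O$,
\[
r_\e(s,x)\geq r_\e(\tau(x),x)+c_0(s-\tau(x))-\int_0^{T'}(c_0-\partial_tr_\e)_+\,dt.
\]
By Proposition~\ref{prop:uniform}, the right-hand side exceeds $r_c$ outside a set of vanishing measure.
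\end{proof}

Let $e\geq0$ be the weak limit of $\frac12\chi_\e|u_\e-u|^2$, so that $\frac12\chi_\e u_\e^2\wto\frac12\bar\theta u^2+e$. Let $\Sigma_0$, $\Sigma_1$ and $\Sigma_2$ be the weak limits of $\Sigma_\e^\eta$ for $\eta=1$, $u$ and $u^2/2$. By \eqref{eq:apriori}, they are bounded functions. We put
\[
\mathcal R=\Sigma_2-u\Sigma_1+\tfrac12u^2\Sigma_0.
\]
The corresponding combination of the measures $\Sigma_\e^\eta$, with $u_\e$ in place of $u$, vanishes identically. In it, we may replace $u_\e$ by $U_\e$ because of \eqref{eq:adm}. We may then replace the measures by their cell averages, which are uniformly bounded. Therefore, $\mathcal R=0$ on every open set on which $U_\e\to u$ in $L^1$, and in particular on $G$.

\begin{lemma}[No oscillations at the front]\label{lem:energy}
In the sense of distributions,
\begin{equation}\label{eq:defect}
\partial_te+(\mu-j\cdot\nabla u)\leq\mathcal R.
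\end{equation}
In particular, $e(t,x)\leq C(t-\tau(x))_+$ almost everywhere.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fluxlimit}, we can pass to the limit in \eqref{eq:entropy} and obtain
\begin{gather}
\partial_t\bar\theta=\Sigma_0,\qquad\partial_t(\bar\theta u)-\div(j-uv)=\Sigma_1,\label{eq:lim1}\\
\partial_t\big(\tfrac12\bar\theta u^2+e\big)-\div\big(uj-\tfrac12u^2v\big)+\mu\leq\Sigma_2.\label{eq:lim2}
\end{gather}
We derive from \eqref{eq:lim1} the opposite inequality
\begin{equation}\label{eq:reverse}
\partial_t\big(\tfrac12\bar\theta u^2\big)-\div\big(uj-\tfrac12u^2v\big)+j\cdot\nabla u\geq u\Sigma_1-\tfrac12u^2\Sigma_0.
\end{equation}
Subtracting it from \eqref{eq:lim2} gives \eqref{eq:defect}.

Let $D_sw(t)=w(t-s)$ for $t>s$ and $D_sw(t)=0$ for $t\leq s$. The weight $a(\hat r)$ is non-increasing in time. Hence, the delays $D_s$ are contractions of $X=L^2(G;a(\hat r)\,dx\,dt)^N$. They are strongly continuous in $s$, since $C_c(G)^N$ is dense in $X$. Following \cite{Lan81}, we put
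\[
z_h=\frac1h\int_0^\infty\exp(-s/h)\,D_su\,ds,\qquad\text{so that}\quad h\partial_tz_h=u-z_h.
\]
The functions $z_h$ are uniformly bounded. As $h\to0$, we have $z_h\to u$ in $L^2$ and $\nabla z_h\to\nabla u$ in $X$. By \eqref{eq:weighted}, both $j$ and $v$ define continuous functionals on $X$.

Let $0\leq\varphi\in C_c^\infty((0,T')\times\Omega)$. We claim that $z_h\varphi$ is an admissible test function in the second equation of \eqref{eq:lim1}. Fix $s>0$. By \eqref{eq:nested} and the uniform continuity of $\hat r$, there is $\delta>0$ such that
\[
\hat r(t',x)\leq r_c-c_0s/2\qquad\text{whenever }0\leq t'\leq t-s,\ \dist(x,G(t))<\delta.
\]
On the set where this bound holds, $a(\hat r)$ is bounded from below. By \eqref{eq:weighted}, $\nabla D_sz_h$ is therefore square integrable, without weight, on $\{\dist(x,G(t))<\delta\}$. The spatial mollifications of $D_sz_h$ are Lipschitz functions, so their products with $\varphi$ are admissible. They converge in $L^2$ together with their time derivatives, and their gradients converge in $L^2(G)$. Since $j$ and $v$ vanish outside $G$, we may test with $\varphi D_sz_h$. Letting $s\to0$ proves the claim.

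The same approximation allows us to test $\div v=0$ with $z_h^2\varphi$. For $h\to0$, this gives $\iint v\cdot\nabla(u^2\varphi)=0$, or equivalently
\begin{equation}\label{eq:conv}
\iint uv\cdot\nabla(u\varphi)=\iint\tfrac12u^2v\cdot\nabla\varphi.
\end{equation}
Now, $u\,\partial_tz_h=z_h\partial_tz_h+h|\partial_tz_h|^2\geq\partial_t(z_h^2/2)$. Using both equations in \eqref{eq:lim1}, we get
\begin{align*}
\iint\Sigma_1z_h\varphi&=\iint-\bar\theta u\,\partial_t(z_h\varphi)+(j-uv)\cdot\nabla(z_h\varphi)\\
&\leq\iint\tfrac12z_h^2(\bar\theta\partial_t\varphi+\Sigma_0\varphi)-\bar\theta uz_h\partial_t\varphi+(j-uv)\cdot\nabla(z_h\varphi).
\end{align*}
We let $h\to0$ and insert \eqref{eq:conv}. This proves \eqref{eq:reverse}.

Finally, $\mu\geq j\cdot\nabla u$, and $e=\mathcal R=0$ in $G$, which contains an initial time layer. Thus, $\partial_te\leq C\mathbf 1_{\{t\geq\tau(x)\}}$, and integration in time gives the last statement.
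\end{proof}

A sealed pore is still coupled with the adjacent pores, since they share their grains. The next lemma shows that this coupling creates no oscillations.

\begin{lemma}[Strong convergence behind the front]\label{lem:strong}
We have $U_\e\to u$ and $r_\e\to r$ in $L^1((0,T')\times\Omega)$.
\end{lemma}
\begin{proof}
Let $\Theta_\e$ and $M_\e$ be the cell averages of $\chi_\e$ and $\chi_\e(c_s-u_\e)$. Their weak limits are $\bar\theta$ and $M=\bar\theta(c_s-u)$. Let $\mathfrak u$, $\mathfrak r$ and $\mathfrak m$ be the weak limits of $|U_\e-u|$, $|r_\e-r|$ and $|M_\e-M|$. Translations are continuous in $L^1$, so $\mathfrak u$ and $\mathfrak r$ do not change if $U_\e$ and $r_\e$ are shifted by $\e l$ for a fixed $l\in\Z^N$.

The porosity of a cell is a Lipschitz function of the radii of its neighbours. Hence, every weak limit of $|\Theta_\e-\theta(r)|$ is at most $C\mathfrak r$. The same bound then holds for $|\bar\theta-\theta(r)|$ and for the weak limits of $|\Theta_\e-\bar\theta|$. From
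\[
M_\e-M=(\Theta_\e-\bar\theta)(c_s-U_\e)-\bar\theta(U_\e-u)+O(\omega_\e)
\]
and \eqref{eq:adm}, we see that $\mathfrak n=\mathfrak m+\mathfrak r$ satisfies
\begin{equation}\label{eq:equiv}
c(\mathfrak u+\mathfrak r)\leq\mathfrak n\leq C(\mathfrak u+\mathfrak r).
\end{equation}
The core means of $u$ converge strongly to $u$, so Jensen's inequality on the cores gives $\mathfrak u^2\leq Ce$. By Proposition~\ref{prop:uniform} and the bounded growth speed, $\mathfrak r\leq C(t-\tau(x))_+$. With Lemma~\ref{lem:energy}, we obtain
\begin{equation}\label{eq:start}
\mathfrak n(t,x)\leq C(t-\tau(x))_+^{1/2}.
\end{equation}

Let $\tau<s<T'$ on a closed cube $O$, and consider a cell $\Yem$ which is sealed at time $s$. There is a smooth function of $x$ which equals one on the pore of this cell and zero on the rest of the pore space, and whose gradient is supported in the solid for all $t\geq s$. We use it in \eqref{eq:entropy} with $\eta(u)=c_s-u$. On this cell and for $t>s$, this gives
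\[
\partial_tM_\e=-\e^{-N}\int_{\Yem}\chi_\e g\,dx+\e^{1-N}\sum_k\int_{\Gek\cap\Yem}\big(f(u_\e,\rek)-c_s\partial_t\rek\big)\,d\sigma.
\]
On the cells which are not sealed at time $s$, we replace $M_\e$ by zero. By Lemma~\ref{lem:growth}, this changes no weak limit on $(s,T')\times O$, and it makes $M_\e$ uniformly Lipschitz in time.

In the surface integral, we compare both terms with $f(\lambda,\rek)$ for $\lambda=u(t,x)$, using the definition of $\omega_\e$ and \eqref{eq:rate}. It follows that, on $(s,T')\times O$, every weak limit of
\[
|\partial_tM_\e+\bar\theta g(t,x,u)|+|\partial_tr_\e-f(u,r)/c_s|
\]
is at most $C(\mathfrak u+\mathfrak r)$. By convexity, the same bound holds with $M$ and $r$ in place of $M_\e$ and $r_\e$. The triangle inequality and \eqref{eq:equiv} give $|\partial_t\mathfrak n|\leq C\mathfrak n$ on $(s,T')\times O$.

Since $\min\{\tau,T'\}$ is continuous, countably many such cylinders cover $\{\tau(x)<t<T'\}$. For a.e.\ $x$, we apply Gronwall's lemma and let the initial time decrease to $\tau(x)$. By \eqref{eq:start}, we obtain $\mathfrak n=0$.
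\end{proof}

\begin{prop}[Continuation in time]\label{prop:global}
The time $T$ is admissible. We have $\bar\theta=\theta(r)\geq\theta_{\min}$, the derivatives $\partial_tr_\e$ converge in $L^1(S\times\Omega)$, and
\begin{equation}\label{eq:ode}
c_s\partial_tr=f(u,r)\text{ a.e.\ in }S\times\Omega,\qquad r(0)=r^{(0)}.
\end{equation}
For all $\varphi\in C^1(\overline S\times\Omega)$ with $\varphi(T)=0$,
\begin{multline}\label{eq:macro}
-\int_S\int_\Omega\theta(r)(u-c_s)\partial_t\varphi\,dx\,dt+\int_G\big(a(r)\nabla u-uv\big)\cdot\nabla\varphi\,dx\,dt\\
=\int_\Omega\theta(r^{(0)})(u^{(0)}-c_s)\varphi(0)\,dx+\int_S\int_\Omega\theta(r)g(t,x,u)\varphi\,dx\,dt.
\end{multline}
\end{prop}
\begin{proof}
Let $T'>0$ be admissible. We first prove the other statements on $(0,T')$. Lemma~\ref{lem:strong} gives $\bar\theta=\theta(r)$. Together with \eqref{eq:rate}, it gives the convergence of $\partial_tr_\e$ and \eqref{eq:ode}. In particular, $r_\e\to r$ in $C([0,T'];L^1(\Omega))$.

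Next, we take $\eta(u)=u-c_s$ in \eqref{eq:entropy}. The surface term is
\[
\e\sum_k\int_0^{T'}\int_{\Gek(t)}\big(c_s\partial_t\rek-f(u_\e,\rek)\big)\varphi\,d\sigma\,dt.
\]
By \eqref{eq:m4}, we may subtract $\varphi(t,\e k)$ from $\varphi$ on each grain, so this term is $O(\e)$. With Lemma~\ref{lem:fluxlimit} and $\div v=0$, we obtain \eqref{eq:macro}.

On $\{\tau(x)<t<T'\}$, this equation says that $M=\theta(r)(c_s-u)$ satisfies
\[
\partial_tM=-\theta(r)g\geq-\frac{\sup|g|}{c_s-u^*}\,M.
\]
As $t\downarrow\tau(x)$, the limit of $M$ is at least $\theta(r_c)(c_s-u^*)$. Since $M\leq\theta(r)(c_s-u_*)$, the definition \eqref{eq:thetamin} gives $\theta(r)\geq\theta_{\min}$, that is, $r\leq r_1$.

We have shown that $r_\e(T')\to r(T')\leq r_1$ in $L^1(\Omega)$. By (A3), this also holds for $T'=0$. Hence, at time $T'$ and for all but $o(\e^{-N})$ cells, the radii of the neighbours are at most $\frac12(r_1+r_2)$ and differ by at most $\frac12\kappa_0$. These cells remain regular for the additional time
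\[
h_0=\min\{r_2-r_1,\kappa_0\}/(2C_f).
\]
Thus, $\min\{T'+h_0,T\}$ is admissible. Since $h_0$ does not depend on $T'$, we reach $T$ from $0$ in finitely many steps.
\end{proof}

\section{The homogenised limit problem}
We now collect the results and derive Darcy's law.

\begin{thm}[Homogenisation through clogging]\label{thm:main}
Let $N\geq2$ and $T<\infty$, and assume \textup{(A1)--(A4)}. Let $(u_\e,v_\e,r_\e)$ be any weak solutions of \eqref{eq:m1}--\eqref{eq:m4}; they exist by Theorem~\ref{thm:existence}. Then there are a subsequence, functions $u,v,r$ and a continuous function $\tau\colon\Omega\to(0,T]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Convergence.} For every $q\in[1,\infty)$,
\begin{align*}
&\chi_\e(u_\e-u)\to0,\quad\partial_tr_\e\to\partial_tr&&\text{in }L^q(S\times\Omega),\\
&r_\e\to r&&\text{in }C(\overline S;L^q(\Omega)),\\
&\min\{r_\e,r_c\}\to\min\{r,r_c\}&&\text{uniformly, with a continuous limit},\\
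&v_\e\wto v,\quad\nabla u_\e\wto a(r)\nabla u&&\text{in }L^2(S\times\Omega),\\
&|\nabla u_\e|^2\to a(r)|\nabla u|^2&&\text{in }\mathcal D'(S\times\Omega).
\end{align*}
\item \emph{The clogging front.} The set $G=\{r<r_c\}\subset S\times\Omega$ equals $\{t<\tau(x)\}$. In $G$, the function $u$ is continuous and $\nabla u$ is locally square integrable. Outside $G$, the velocity vanishes and all terms containing $\nabla u$ are understood as zero. The points of $\{t>\tau(x)\}$ which lie in unsealed cells form a set whose measure tends to zero.
\item \emph{The limit equations.} We have $u_*\leq u\leq u^*$, $\theta(r)\geq\theta_{\min}>0$ and $\partial_tr\geq c_0>0$. The transport equation \eqref{eq:macro} and the growth law \eqref{eq:ode} hold on the whole of $S\times\Omega$. For a.e.\ $t$, there is $p(t)\in H^1_\loc(\{\tau>t\})$ with
\begin{equation}\label{eq:darcy}
v=K(r)(F-\nabla p)\text{ in }\{\tau>t\},\qquad\div v=0\text{ in }\Omega.
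\end{equation}
The coefficients are given by \eqref{eq:coeff}.
\end{enumerate}
In particular, \eqref{eq:intro} has a weak solution on every bounded time interval.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:global}, Lemmas~\ref{lem:growth}--\ref{lem:strong} hold with $T'=T$. Together with Proposition~\ref{prop:uniform} and the uniform bounds, they give the first three lines of (i), all of (ii), and (iii) up to Darcy's law. We have $u_\e v_\e\wto uv$, so Lemma~\ref{lem:fluxlimit} with $\eta(u)=u$ gives $\nabla u_\e\wto j$. Moreover, $e=\mathcal R=0$ everywhere, and \eqref{eq:defect} yields $\mu=j\cdot\nabla u$. This completes (i).

For \eqref{eq:darcy}, we adapt the classical argument (cf.~\cite{All89}), with Lemma~\ref{lem:pressure} in place of a pressure extension. The two-scale limit $v_0$ of $v_\e$ satisfies $v_0(t,x,\cdot)\in\V_{r(t,x)}$ a.e.\ in $G$. Let $I\times O\Subset G$ with $O$ connected. By \eqref{eq:pdiff}, after subtracting functions of time, $\Pi_\e$ converges weakly in $L^2_\loc(I\times O)$ to some $p$ with $\nabla p\in L^2_\loc$.

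Let $\psi\in\V_\rho$, and let $\varphi$ be smooth with compact support in $(I\times O)\cap\{r<\rho\}$. For small $\e$, we have $d_\e\geq c$ on the support of $\varphi\,\psi(x/\e)$. The divergence of this field is $\nabla\varphi\cdot\psi(x/\e)$. We insert the field into \eqref{eq:ptest}, integrate in time and pass to the limit. This gives
\[
(\nabla_yv_0,\nabla\psi)_Y=(F-\nabla p,\psi)_Y\qquad\text{a.e.\ in }(I\times O)\cap\{r<\rho\}.
\]
By Remark~\ref{rmk:gaps}, the identity extends to all $\psi\in\V_{r(t,x)}$, unless $r(t,x)$ belongs to a fixed countable set. Since $r$ is strictly increasing in time, this happens only on a null set. Hence, $v_0=\sum_i(F_i-\partial_ip)W_r^i$ and $v=K(r)(F-\nabla p)$.

Finally, we let $O$ run through the connected finite unions of rational balls. For a.e.\ $t$, the field $F-v/K(r)$ is then a gradient on every connected open set which is compactly contained in $\{\tau>t\}$. Thus, it is a gradient on $\{\tau>t\}$.
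\end{proof}

Equation \eqref{eq:macro} is the balance of the total mass $\theta(r)u+(1-\theta(r))c_s$. It shows that clogging cannot be avoided if enough solute is present.

\begin{cor}[Occurrence of clogging]
Let $g=0$ and
\[
\int_\Omega\theta(r^{(0)})(c_s-u^{(0)})\,dx<\theta(r_c)(c_s-u_*).
\]
Then there is $T_0<\infty$, independent of $T$, such that $\min\tau\leq T_0$ for every limit in Theorem~\ref{thm:main}.
\end{cor}
\begin{proof}
The integral of $\theta(r)(c_s-u)$ is constant in time. For $t<\min\tau$, we have $\theta(r)\geq\theta(r_c)$, and so $\int_\Omega(u-u_*)\,dx\geq\delta$ for some $\delta>0$ determined by the initial data. Hence, $u\geq u_*+\delta/2$ on a set of measure at least $\delta/(2c_s)$. By (A1) and \eqref{eq:ode}, $\int_\Omega r\,dx$ grows at least at a fixed positive rate. Since it is at most $r_c$ up to the time $\min\tau$, the claim follows.
\end{proof}

\begin{rmk}[Reaction--diffusion in a cube]
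For $F=0$, the velocities vanish. Let $\e^{-1}$ be even. Even reflection identifies the problem in $(0,\frac12)^N$ with no-flux conditions on the outer boundary with a symmetric problem on $\Omega$. The regularised solutions in the proof of Theorem~\ref{thm:existence} are unique and therefore keep this symmetry. Thus, Theorems~\ref{thm:existence} and~\ref{thm:main} also hold in a cube with the boundary condition of \cite{WP23}.
\end{rmk}

\begin{rmk}[On the initial radii]
In \cite{WP23}, convergence of the initial radii in $L^2$ is sufficient. Once overlapping grains are allowed, it cannot replace (A3). Take $F=e_1$ and raise the initial radii above $r_c$ in one layer of grains orthogonal to $e_1$. This does not change their $L^2$-limit, but it creates a solid slab, so that $\int_\Omega v_\e\cdot e_1\,dx=0$. In contrast, \eqref{eq:darcy} gives $\int_\Omega v\cdot e_1\,dx=\int_\Omega K(r)|e_1-\nabla p|^2\,dx>0$ for small times. Proposition~\ref{prop:uniform} shows that the evolution does not produce such invisible walls by itself.
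\end{rmk}

\end{document}
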